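\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Pb}{\mathcal{P}_b}
\newcommand{\N}{\mathcal{N}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\varepsilon}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Leb}{\operatorname{Leb}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{Chebyshev's problem for independent inputs\\ and the threshold of Bayesian brittleness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

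The first $n$ Hausdorff moments of a distribution with a bounded density determine its
distribution function up to an error of order $1/n$. In several variables this order cannot be
improved, even if all mixed moments are known. We show that independence changes the exponent.
If the inputs of a polynomial model of degree $k$ and large rank are independent, and $n$ moments
of each are known, then the optimal upper and lower bounds on every probability of failure differ
by $O(n^{-k})$. For a generic smooth model with $d$ inputs the exponent is at least
$(1-o(1))\log_2 d$.

Whether the order $n^{-k}$ is attained is a question of arithmetic. For a multiaffine form of large
rank it is attained if and only if the coefficients can be made algebraic by rescaling the
variables, and it is then attained by measures with atoms on quasicrystals. For these forms we
locate the onset of Bayesian brittleness. Posterior values are robust when the precision of the
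data is much coarser than $n^{-k}$, and they can approach either end of their a priori range when
it is much finer.

\tableofcontents

\section{Introduction}

Optimal Uncertainty Quantification (OUQ) \cite{OUQ} asks for the best bounds on a quantity of
interest that follow from the information at hand. When that information concerns a prior, the
best bounds on posterior values can be vacuous \cite{OSS}. Owhadi and Scovel \cite{OS} made this
brittleness quantitative for priors that fix the law of $n$ moments of an unknown measure on
$[0,1]$. Their analysis identifies the cause. Measures with the same moments can give very
different probabilities to a small neighborhood of the data, and conditioning amplifies the
difference. This leaves the practical question of how much information makes conditioning safe at
a given precision.

That question is a form of Chebyshev's problem, which asks for the range of the mass of a set over
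all measures with prescribed moments. On an interval the range is given by the
Chebyshev--Markov--Stieltjes inequalities \cite{KS,KN}, and for densities bounded above and below
its length is of order $1/n$. Applications of OUQ, however, usually concern the output
$f(X_1,\dots,X_d)$ of a model with \emph{independent} inputs. The admissible set is then not
convex, and the canonical representations of Markov and Kre\u{\i}n no longer give the extremal
measures. The reduction theorem of \cite{OUQ} makes the problem finite dimensional, and the
computations of Stenger, Gamboa, Keller and Iooss \cite{SGKI1,SGKI2} and of Sun and Liu \cite{SL}
show the bounds closing as moments are added. We know of no earlier result that gives a rate
better than $1/n$.

We prove that the rate is governed by the order of the interactions in $f$. For a polynomial of
degree $k$ whose interactions of order $k$ have large rank, the gap between the optimal bounds is
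$O(n^{-k})$ (Theorem \ref{thm_gap}). Generic smooth models achieve any prescribed power of $n$ once
the dimension is large enough (Theorem \ref{thm_smooth}). In contrast, the gap is at least of order
$1/n$ if independence is dropped or if the model is additive (Proposition \ref{prop_base}). We also
decide, for multiaffine forms of large rank, exactly when $n^{-k}$ is the true order. In that case
$n^{-k}$ is the precision at which Bayesian inference passes from robust to brittle
(Theorem \ref{thm_bayes}).

The closest earlier results concern lattice points. Bentkus and G\"otze proved that in high
dimension the relative error in the lattice point count of an ellipsoid dilated by $n$ is
$O(n^{-2})$, and that it is $o(n^{-2})$ for irrational ellipsoids \cite{BG1,BG2}. In \cite{BG3} they
obtained optimal bounds for polynomials of higher degree with diagonal leading part. Birch's theorem
\cite{Birch} treats integral forms of large rank. In our problem the lattice is replaced by a
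product of unknown measures, about which we can say only that they do not concentrate at scale
$1/n$. Diophantine approximation is therefore unavailable, and the answer is different: the
dividing line separates algebraic from transcendental coefficients, instead of rational from
irrational ones. Fourier decay for inputs with densities is studied in \cite{GU,GM,Kosov}. Our
measures may be atomic, and the relevant frequencies are far beyond the reciprocal of their spacing.

The proof has three parts. The first is a pointwise bound on the characteristic function of the
output. It uses Weyl differencing and the positivity of multilinear averages familiar from the
theory of analytic rank \cite{Lovett}. By itself it loses a power of $n$. The second part removes
the loss by showing that the characteristic function has few peaks. It combines a three step
martingale with the large values argument of Hal\'asz and Montgomery \cite{Mont}, and it takes the
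place of the multiplicative inequality of \cite{BG1}. The third part is an inverse theorem, which
shows that a peak at a frequency of order $n^k$ forces the inputs to charge sets that look locally
like Meyer sets. It uses the Balog--Szemer\'edi--Gowers theorem \cite{TV}. The principle that such
sets admit only algebraic dilations is due to Meyer \cite{Meyer}; see also Konyagin and \L aba
\cite{KL}.

\section{OUQ with Independent Inputs}\label{sec_setting}

Let $I:=[0,1]$, let $M^n\subset\R^n$ be the Hausdorff moment space, and let $\A$ be the set of
product probability measures $\nu=\nu_1\otimes\cdots\otimes\nu_d$ on $I^d$, with the weak topology.
Define $\Psi_n:\A\to(M^n)^d$ by
\[
\Psi_n(\nu):=\Bigl(\int t^j\,d\nu_i(t)\Bigr)_{i\le d,\ j\le n}.
\]
Fix $b\ge1$, and let $\Pb\subset\A$ consist of the measures whose marginals have densities between
$1/b$ and $b$. For $\mu\in\Pb$ the admissible set is $\A_n(\mu):=\Psi_n^{-1}(\Psi_n(\mu))$. Its
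elements are \emph{not} required to have densities. For a smooth model $f:I^d\to\R$, the largest
gap between the optimal bounds on a probability of failure is
\begin{equation}\label{def_w}
w_n(f,\mu):=\sup_{a\in\R}\Bigl(\sup_{\nu\in\A_n(\mu)}\nu[f\ge a]-\inf_{\nu\in\A_n(\mu)}\nu[f\ge a]\Bigr).
\end{equation}
We put $w_n(f):=\sup_{\mu\in\Pb}w_n(f,\mu)$. Both quantities are nonincreasing in $n$. For every
interval $J$, including a single point,
\begin{equation}\label{eq_interval}
\bigl|\nu[f\in J]-\mu[f\in J]\bigr|\le 2w_n(f,\mu),\qquad \nu\in\A_n(\mu).
\end{equation}

Priors enter as in \cite{OSS,OS}. Let $\pi^\dagger$ be a probability measure on $\Pb$, and let
$\Pi_n$ be the set of probability measures on $\A$ under which $\Psi_n$ has the same law as under
$\pi^\dagger$. The data are $N$ independent outputs $y_1,\dots,y_N\in(\min f,\max f)$, observed with
precision $\delta\in(0,1]$. Their likelihood is
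\[
\ell(\nu):=\prod_{j=1}^N\nu\bigl[\,|f-y_j|<\delta\,\bigr].
\]
The quantity of interest is $\Phi(\nu):=\E_\nu[p]$ for a fixed polynomial $p$, for instance the mean
of one input. We take $n\ge\deg p$, so that $\Phi$ is a function of $\Psi_n$. Let
$\mathcal U_{n,\delta}$ and $\mathcal L_{n,\delta}$ be the supremum and infimum of the posterior
value $\E_\pi[\Phi\ell]/\E_\pi[\ell]$ over all $\pi\in\Pi_n$ with $\E_\pi[\ell]>0$. If $\Phi_-$ and
$\Phi_+$ are the essential infimum and supremum of $\Phi$ under $\pi^\dagger$, then
\[
\Phi_-\le\mathcal L_{n,\delta}\le\mathcal U_{n,\delta}\le\Phi_+ .
\]
Robustness means that the two inner terms are close to each other. Brittleness means that they are
close to the outer terms.

We need two properties of the model. Fix $k\ge2$. Given a point $x$ and disjoint blocks
$B_1,\dots,B_k\subset\{1,\dots,d\}$, consider the multilinear form
\begin{equation}\label{def_T}
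T(h_1,\dots,h_k):=\partial_{h_1}\cdots\partial_{h_k}f(x),\qquad h_j\in\R^{B_j}.
\end{equation}
Its rank $\rk T$ is the codimension in $\C^{B_1}\times\cdots\times\C^{B_{k-1}}$ of the cone
\[
Z(T):=\{(h_1,\dots,h_{k-1}):T(h_1,\dots,h_{k-1},\cdot)=0\}.
\]
This is the invariant used by Schmidt \cite{Schmidt} and called geometric rank in \cite{KMZ}. The
\emph{interaction rank} $r_k(f,x)$ is the maximum of $\rk T$ over all choices of blocks. For $k=2$
it is the largest rank of an off-diagonal block of the Hessian. For a polynomial of degree $k$ it
does not depend on $x$, and we write $r_k(f)$.

A real polynomial $f$ is \emph{arithmetic} if $f(v_1x_1,\dots,v_dx_d)$ has algebraic coefficients for
some real $v_1,\dots,v_d>0$. If $f$ has degree $k$, let
\[
f^\flat(x):=\sum_{|S|=k}c_S\prod_{i\in S}x_i
\]
be the sum of its squarefree terms of degree $k$. We call $f$ a \emph{multiaffine form} if
$f=f^\flat$.

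The constants $c,C>0$, and those implied by $\lesssim$, $\gtrsim$ and $\asymp$, may depend on the
fixed objects, such as $f$, $b$, $p$ and the data. They never depend on $n$, $\delta$, $\mu$ or $\nu$.

\section{Quantification of Robustness}

Our main result is the following.

\begin{thm}\label{thm_gap}
Let $f$ be a real polynomial of degree $k\ge2$.
\begin{enumerate}
\item[(i)] If $r_k(f)\ge16k^36^k$, then $w_n(f)\le Cn^{-k}$.
\item[(ii)] If $f$ is arithmetic, then $w_n(f,\mu)\ge cn^{-k}$ for every $\mu\in\Pb$.
\item[(iii)] If $r_k(f)\ge16k^36^k$ and $f^\flat$ is not arithmetic, then $w_n(f)=o(n^{-k})$.
\end{enumerate}
In particular, for a multiaffine form with $r_k(f)\ge16k^36^k$ and every $\mu\in\Pb$, we have
$w_n(f,\mu)\asymp n^{-k}$ if $f$ is arithmetic and $w_n(f,\mu)=o(n^{-k})$ otherwise.
\end{thm}

The gain from independence is not confined to polynomials.

\begin{thm}\label{thm_smooth}
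Let $k\ge2$ and $\sigma\ge2k$ be integers. If $f\in C^\infty(I^d)$ satisfies
$r_k(f,x)\ge k^22^k\sigma$ for all $x\in I^d$, then
\[
w_n(f)\le Cn^{-k\sigma/(\sigma+1)}.
\]
If $d\ge k^52^{k+3}$, then $w_n(f)=O(n^{-k+1/2})$ for every $f$ in an open dense subset of
$C^\infty(I^d)$.
\end{thm}

Both independence and interaction are needed.

\begin{prop}\label{prop_base}
Let $f$ be a nonconstant polynomial and let $\mu\in\Pb$. There is a probability measure $\nu$ on
$I^d$ that has the same mixed moments as $\mu$ up to degree $n$ in each variable and satisfies
$\sup_a|\nu[f\ge a]-\mu[f\ge a]|\ge c/n$. If $f(x)=\sum_ig_i(x_i)$, then $w_n(f,\mu)\ge c/n$.
\end{prop}

For Bayesian inference we obtain a stability condition, and we show that it is sharp.

\begin{thm}\label{thm_bayes}
For every smooth model $f$,
\begin{equation}\label{eq_robust}
\mathcal U_{n,\delta}-\mathcal L_{n,\delta}\le C\,\frac{w_n(f)}{\delta}.
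\end{equation}
Suppose that $f$ is homogeneous of degree $k\ge2$ and arithmetic, that $r_k(f)\ge16k^36^k$, and that
$y_1\ne0$. Then, as $n\to\infty$,
\begin{align*}
\mathcal U_{n,\delta_n}-\mathcal L_{n,\delta_n}&\to0&&\text{if }\ \delta_nn^k\to\infty,\\
(\mathcal L_{n,\delta_n},\,\mathcal U_{n,\delta_n})&\to(\Phi_-,\Phi_+)&&\text{if }\ \delta_nn^k\to0.
\end{align*}
\end{thm}

\begin{rmk}
As in Birch's theorem, our rank thresholds are exponential in $k$, and we have not optimized them.
Part (iii) of Theorem \ref{thm_gap} comes without a rate, and we do not know the best exponent for
generic smooth models. Theorem \ref{thm_bayes} concerns laws of moments that come from a prior on
$\Pb$. It does not cover the uniform law on $M^n$ used in \cite{OS}.
\end{rmk}

\subsection{Application to an explicit family}

Let $m\ge16k^36^k$ and $\vartheta\in\R$, and consider the multiaffine form
\[
f_\vartheta(x,z):=\sum_{l=1}^m x_{l,1}\cdots x_{l,k}
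+\bigl(z_1z_2+z_2z_3+z_3z_4+\vartheta z_4z_1\bigr)\prod_{j=5}^{k+2}z_j .
\]
For the blocks $B_j=\{x_{l,j}:l\le m\}$, the cone $Z(T)$ is defined by $m$ equations in disjoint sets
of variables. Hence $r_k(f_\vartheta)\ge m$. The alternating product of the four coefficients in the
bracket is unchanged by rescaling, so $f_\vartheta$ is arithmetic exactly when $\vartheta$ is
algebraic.

For $\vartheta=1$, and equally for $\vartheta=\sqrt2$, the gap is therefore of exact order $n^{-k}$.
The number of moments per input needed for robust conditioning at precision $\delta$ is of order
$\delta^{-1/k}$. For $\vartheta=\pi$ the gap is $o(n^{-k})$, and $o(\delta^{-1/k})$ moments suffice.

\section{Mass Inequalities on the Hausdorff Moment Space}

This section states the two facts about moments that we use. Both are variants of Markov's theorem
on the maximal mass at a point \cite{KS}. All proofs are collected in Section \ref{sec_proofs}.

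Call a measure on $\R$ \emph{$(n,K)$-spread} if it gives mass at most $K/n$ to every interval of
length $1/n$. A product measure is $(n,K)$-spread if its factors are. The first fact is the Spreading
Inequality.

\begin{lem}\label{lem_spread}
If $\mu\in\Pb$, then every $\nu\in\A_n(\mu)$ is $(n,40b)$-spread.
\end{lem}

The second is the Simultaneous Mass Inequality. It shows that mass of this order can be placed at
many prescribed points at once.

\begin{lem}\label{lem_atoms}
Let $0<\eta<1/2$, and let $E_1,\dots,E_d\subset[\eta,1-\eta]$ be $1/n$-separated sets. There is a
continuous map $\mu\mapsto\nu$ from $\Pb$ to $\A$ such that $\nu\in\A_n(\mu)$, $\nu_i\ge\mu_i/2$, and
\[
\nu_i(\{t\})\ge\frac{\sqrt\eta}{20\,b\,n},\qquad t\in E_i,\quad i=1,\dots,d.
\]
\end{lem}

\section{Fourier Inequalities for Spread Measures}

Write $\varphi_\nu(\lambda):=\int e^{\ii\lambda f}\,d\nu$. The Decay Inequality says that
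$\varphi_\nu$ is small throughout the range $1\ll|\lambda|\ll n^k$.

\begin{prop}\label{prop_decay}
Let $\sigma$ be a positive integer, and let $f\in C^\infty(I^d)$ satisfy $r_k(f,x)\ge k^22^k\sigma$
for all $x$. For every $(n,K)$-spread $\nu\in\A$ and every real polynomial $Q$ of degree less than $k$,
\[
\Bigl|\int e^{\ii(\lambda f+Q)}\,d\nu\Bigr|\le
C\Bigl(\frac1{|\lambda|}+\frac{|\lambda|}{n^k}\Bigr)^{\sigma},\qquad 1\le|\lambda|\le n^k,
\]
where $C$ depends only on $f$, $k$, $\sigma$ and $K$.
\end{prop}

The Peak Inequality says that $\varphi_\nu$ is rarely large, at any frequency.

\begin{prop}\label{prop_peak}
Let $f$ be a polynomial of degree $k$ with $r_k(f)\ge16k^36^k$. For every $(n,K)$-spread $\nu\in\A$
and every interval $J\subset\R$ of length $n^k$,
\[
\int_J|\varphi_\nu(\lambda)|^{7/8}\,d\lambda\le C,
\]
where $C$ depends only on $f$ and $K$.
\end{prop}

The Smoothing Inequality connects these bounds to the gap.

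\begin{lem}\label{lem_smoothing}
Let $f$ be as in Proposition \ref{prop_decay}, with $\sigma\ge2k$. Then the law of $f$ under
$\mu\in\Pb$ has a density bounded uniformly in $\mu$, and for every $\Theta\ge\sqrt n$,
\[
w_n(f,\mu)\lesssim\frac1{n^k}+\frac1\Theta+
\sup_{\nu\in\A_n(\mu)}\int_{\sqrt n}^{\Theta}|\varphi_\nu(\lambda)|\,\frac{d\lambda}\lambda .
\]
\end{lem}

\section{Resonance and Meyer Sets}\label{sec_res}

An arithmetic polynomial takes few values on a suitable product of Meyer's model sets. This gives
the following statement.

\begin{lem}\label{lem_model}
Let $f$ be arithmetic of degree $k$, and let $J_1,\dots,J_d\subset I$ be intervals of positive length.
For all large $n$ there are $2/n$-separated sets $E_i\subset J_i$ such that $f$ takes one and the
same value at $cn^{d-k}$ or more points of $E_1\times\cdots\times E_d$.
\end{lem}

The converse is the following inverse theorem. It requires no hypothesis on the rank.

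\begin{thm}\label{thm_inverse}
Let $f$ be a polynomial of degree $k\ge2$, and let $K,A\ge1$ and $\beta>0$. Suppose that for infinitely
many $n$ there are an $(n,K)$-spread $\nu\in\A$ and a frequency $\lambda\in[n^k/A,An^k]$ with
$|\varphi_\nu(\lambda)|\ge\beta$. Then $f^\flat$ is arithmetic.
\end{thm}

Its proof uses three lemmas, for which we now fix notation. The integer $n$ runs through the infinite
set in the theorem, from which finitely many elements may be discarded. Measures and sets may depend
on $n$. The symbol $\lim$ denotes the limit along a fixed free ultrafilter on that infinite set.

We pass to the variables $Y_i=nX_i\in[0,n]$. Put $P(Y):=\lambda f(Y/n)$ and $t:=\lambda/n^k\asymp1$,
so that for $|S|=k$ the monomial $\prod_{i\in S}Y_i$ has coefficient $tc_S$ in $P$. Let
$\mathcal S:=\{S:c_S\ne0\}$. We call probability measures $\nu_1,\dots,\nu_d$ on $[0,n]$
\emph{resonant} if they give mass $\lesssim1/n$ to every unit interval and there are measurable
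functions $|a_i|\le1$ with
\[
\Bigl|\int e^{\ii P(y)}\prod_ia_i(y_i)\,d\nu_1\cdots d\nu_d\Bigr|\gtrsim1 .
\]
The first lemma reduces resonance to a relation between two variables. We write $\hat\nu_j$ for the
characteristic function of $\nu_j$.

\begin{lem}\label{lem_diff}
Let $\nu_1,\dots,\nu_d$ be resonant and carried by sets $E_1,\dots,E_d$. There is $c\in(0,1)$ such that
the following holds for all $S\in\mathcal S$, all distinct $i,j\in S$, all sufficiently large $R$ and
all $n\ge R$. Put $L:=S\setminus\{i,j\}$ and $\theta(h):=tc_S\prod_{l\in L}h_l$. Call
$h\in\prod_{l\in L}(E_l-E_l)$ \emph{good} if $1\le|h_l|\le R$ for all $l\in L$ and
\[
\PP\bigl[\,|\hat\nu_j(\theta(h)(Y_i-Y_i'))|\ge c\,\bigr]\ge c,
\]
where $Y_i,Y_i'$ are independent with law $\nu_i$. Then there is a good $h$ such that, for each
$l\in L$, a $1$-separated set of at least $cR$ numbers can be substituted for $h_l$ with the tuple
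remaining good. For $k=2$ this means that the empty tuple is good.
\end{lem}

For $X\subset\R$, let $\N(X)$ be the number of cells $[z/n,(z+1)/n)$, $z\in\mathbb Z$, that meet $X$.
The second lemma transfers additive structure from a measure to its large spectrum.

\begin{lem}\label{lem_spec}
Let $\nu_j$ be a probability measure on $[0,n]$ that gives mass $\lesssim1/n$ to every unit interval.
For fixed $C>0$ and $c\in(0,1)$, let $\Sigma_j:=\{\xi:|\xi|\le Cn,\ |\hat\nu_j(\xi)|\ge c\}$. Then
$\N(\Sigma_j)\lesssim n$. If $\nu_j$ is carried by a set $E$ with $\N(E-E)\lesssim n$, then
$\N(\Sigma_j-\Sigma_j)\lesssim n$.
\end{lem}

Call a sequence of sets $X=(X_n)$ \emph{full} if $X_n\subset[-Cn,Cn]$ for some $C$ and $X_n$ meets
$\gtrsim n$ of the intervals $[z,z+1)$, $z\in\mathbb Z$. Write $X\sim X'$ if both are full and
$\N(X-X')\lesssim n$. Let $D(X)$ be the set of limits $\lim u_n$ of bounded sequences
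$u_n\in X_n-X_n$. The third lemma shows that $D(X)$ is a Meyer set when $X\sim X$, and attaches an
invariant to it.

\begin{lem}\label{lem_meyer}
The relation $\sim$ is symmetric and transitive. If $X\sim X$, then $D(X)+D(X)$ has a bounded number
of points in each unit interval, and there is a smallest $\Q$-subspace $V(X)\subset\R$ such that
$D(X)$ has finite image in $\R/V(X)$. This subspace is nonzero and finite dimensional. Moreover,
$V(X)=V(X')$ if $X\sim X'$, and $V(\theta X)=(\lim\theta)V(X)$ if $|\theta|\asymp1$.
\end{lem}

\section{Proofs}\label{sec_proofs}

\subsection{Proof of Theorem \ref{thm_gap}}

Let $r_k(f)\ge16k^36^k$ and $\nu\in\A_n(\mu)$. By Lemma \ref{lem_spread}, the Decay Inequality holds
for $\nu$ with $\sigma=16k$. For $\sqrt n\le\lambda\le n^k$ it gives
\[
\frac{|\varphi_\nu(\lambda)|^{1/8}}{\lambda}\lesssim
\frac{\lambda^{-2k}+(\lambda/n^k)^{2k}}{\lambda}
\le\frac1{n^k}\Bigl(\frac1{\sqrt n}+\frac\lambda{n^k}\Bigr).
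\]
Multiply by $|\varphi_\nu|^{7/8}$ and use the Peak Inequality. For $A\ge1$ with $n^k/A\ge\sqrt n$ we get
\begin{equation}\label{eq_mid}
\int_{\sqrt n}^{n^k/A}|\varphi_\nu|\,\frac{d\lambda}\lambda\lesssim
\frac1{n^k}\Bigl(\frac1{\sqrt n}+\frac1A\Bigr),
\end{equation}
with a constant independent of $A$. Taking $A=1$ and $\Theta=n^k$ in Lemma \ref{lem_smoothing}
proves (i).

Suppose in addition that $f^\flat$ is not arithmetic, and fix $A$. Let $\beta_n$ be the supremum of
$|\varphi_\nu(\lambda)|$ over $(n,40b)$-spread $\nu\in\A$ and $\lambda\in[n^k/A,An^k]$. Theorem
\ref{thm_inverse} gives $\beta_n\to0$, and the Peak Inequality gives
\[
\int_{n^k/A}^{An^k}|\varphi_\nu|\,\frac{d\lambda}\lambda\lesssim\frac{A^2\beta_n^{1/8}}{n^k}.
\]
Together with \eqref{eq_mid} and Lemma \ref{lem_smoothing} for $\Theta=An^k$, this yields
$\limsup_nn^kw_n(f)\lesssim1/A$. Letting $A\to\infty$ proves (iii).

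For (ii) we may assume that $n$ is large, since $w_n$ is nonincreasing. Take the sets of Lemma
\ref{lem_model} with $J_i=[1/4,3/4]$ and apply Lemma \ref{lem_atoms}. The resulting
$\nu\in\A_n(\mu)$ gives mass $\gtrsim n^{d-k}n^{-d}=n^{-k}$ to a level set of $f$. This level set is
$\mu$-null, so (ii) follows from \eqref{eq_interval}.

\subsection{Proof of Theorem \ref{thm_smooth}}

By Lemmas \ref{lem_spread} and \ref{lem_smoothing} and the Decay Inequality,
\[
w_n(f)\lesssim n^{-k}+\Theta^{-1}+n^{-\sigma/2}+(\Theta/n^k)^\sigma,\qquad\sqrt n\le\Theta\le n^k.
\]
The choice $\Theta=n^{k\sigma/(\sigma+1)}$ proves the first assertion. If $d\ge k^52^{k+3}$, then
$\lfloor d/(4k^2)\rfloor\ge k^22^k\cdot2k$. By Proposition \ref{prop_generic} in the Appendix, the
first assertion then applies with $\sigma=2k$ on an open dense set. Finally, $2k^2/(2k+1)>k-1/2$.

\subsection{Proof of Proposition \ref{prop_base}}

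Level sets of $f$ are $\mu$-null, so in both cases it suffices to put mass $\gtrsim1/n$ on one of them.

After renumbering, $\partial_1f\ne0$ at an interior point. Some level set then contains a smooth graph
$x_1=g(x')\in[\eta,1-\eta]$ over an open set of points $x'=(x_2,\dots,x_d)$. For each such $x'$,
replace the conditional law $\mu_1$ of $x_1$ by the measure that Lemma \ref{lem_atoms} gives for
$E_1=\{g(x')\}$. The choice can be made measurably, because the moment map on the compact set of
subprobability measures on $I$ has a Borel section. The mixed moments are unchanged, and the graph
receives mass $\gtrsim1/n$.

In the additive case, for each nonconstant $g_i$ choose a closed interval in $(0,1)$ on which
$g_i'\ne0$. Let $E_i$ consist of its points with $g_i\in(C/n)\mathbb Z$. For large $C$ these sets are
$1/n$-separated, and for large $n$ they have $\gtrsim n$ points. For constant $g_i$, take any
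$1/n$-separated set of $\gtrsim n$ points in $[1/4,3/4]$. Lemma \ref{lem_atoms} gives $\prod_iE_i$
mass $\gtrsim1$, and $f$ takes $O(n)$ values there.

\subsection{Proof of Theorem \ref{thm_bayes}}

Since $\min f<y_j<\max f$, the cube contains a ball on which $f<y_j$ and a translate of it on which
$f>y_j$. Each of the parallel segments joining corresponding points contains a piece of length
$\gtrsim\delta$ on which $|f-y_j|<\delta$. Hence
\begin{equation}\label{eq_lik}
\mu\bigl[\,|f-y_j|<\delta\,\bigr]\ge c\delta,\qquad\mu\in\Pb .
\end{equation}
Let $\e:=2w_n(f)/(c\delta)$. If $\e>1/2$, then \eqref{eq_robust} holds because $\Phi$ is bounded.
Otherwise let $\pi\in\Pi_n$. By disintegration over $\Psi_n$, there is a coupling of $\nu\sim\pi$ and
$\mu\sim\pi^\dagger$ with $\Psi_n(\nu)=\Psi_n(\mu)$ almost surely. Then $\Phi(\nu)=\Phi(\mu)$, and
\eqref{eq_interval} and \eqref{eq_lik} give
\[
(1-\e)^N\le\ell(\nu)/\ell(\mu)\le(1+\e)^N .
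\]
The posterior values of $\pi$ and $\pi^\dagger$ thus differ by $O(\e)$. This proves \eqref{eq_robust},
and the first limit follows from Theorem \ref{thm_gap}(i).

For the second limit, choose $x^0\in(0,1)^d$ with $f(x^0)=y_1$. Apply Lemma \ref{lem_model} in a small
box around $x^0$, and let $y'$ be the value it provides. Multiply the sets $E_i$ by $(y_1/y')^{1/k}$.
Since $y_1\ne0$, this factor is close to $1$ if the box is small. The new sets are therefore
$1/n$-separated and lie in a fixed interval $[\eta,1-\eta]$. By homogeneity, $f=y_1$ at
$\gtrsim n^{d-k}$ points of their product.

Let $\mu\mapsto\nu$ be the map of Lemma \ref{lem_atoms} for these sets. Then
$\nu[f=y_1]\gtrsim n^{-k}$ and $\nu\ge2^{-d}\mu$. By \eqref{eq_lik} and the density bound in Lemma
\ref{lem_smoothing},
\[
\ell(\nu)\gtrsim n^{-k}\delta^{N-1},\qquad\ell(\mu)\lesssim\delta^N .
\]
Fix $\e'>0$, and let $\mathcal E:=\{\Phi>\Phi_+-\e'\}$, so that $\pi^\dagger(\mathcal E)>0$. Let $\pi$ be
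the image of $\pi^\dagger$ under the map that equals $\mu\mapsto\nu$ on $\mathcal E$ and the identity
elsewhere. This is the device used in \cite{OSS}. We have $\pi\in\Pi_n$, and the posterior probability
of the complement of $\mathcal E$ is $\lesssim\delta n^k/\pi^\dagger(\mathcal E)$. If $\delta_nn^k\to0$,
it follows that $\liminf\mathcal U_{n,\delta_n}\ge\Phi_+-\e'$. Now let $\e'\to0$, and apply the same
argument to $-\Phi$.

\subsection{Proof of Lemma \ref{lem_spread}}

Let $l$ be the largest odd integer with $2l-2\le n$. Then $n/4\le l\le n$. Let $T_l$ be the Chebyshev
polynomial, and put $q(u):=(T_l(u)/(lu))^2$, a polynomial of degree at most $n$. From
$|T_l(\sin\alpha)|=|\sin l\alpha|$ we get $q(u)\le\min(1,(lu)^{-2})$ for $|u|\le1$, and
$q(u)\ge4/\pi^2$ for $|u|\le1/l$. If $J$ has length $1/n$ and $t_0\in J\cap I$, then
\[
\nu_i(J)\le\frac{\pi^2}4\int q(t-t_0)\,d\nu_i(t)=\frac{\pi^2}4\int q(t-t_0)\,d\mu_i(t)
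\le\frac{\pi^2b}{l}\le\frac{40b}n .
\]

\subsection{Proof of Lemma \ref{lem_atoms}}

Let $q$ be a polynomial of degree at most $n$ that is nonnegative on $I$. Put $t=(1-\cos\alpha)/2$ and
$G(\alpha):=q(t)\sin\alpha$. This is a trigonometric polynomial of degree at most $n+1$ with
$\int_{-\pi}^\pi|G|=4\int_Iq$. The angles $\alpha\in(0,\pi)$ corresponding to $E_i$ are
$2/n$-separated and satisfy $\sin\alpha\ge\sqrt\eta$. At each of them, $|G(\alpha)|$ is at most the
integral of $\frac n2|G|+|G'|$ over $[\alpha-1/n,\alpha+1/n]$. Bernstein's inequality
$\int|G'|\le(n+1)\int|G|$ (see \cite{Timan}) now gives
\[
\sqrt\eta\sum_{t\in E_i}q(t)\le10n\int_Iq .
\]
Thus the functional $q\mapsto\int_Iq-\frac{\sqrt\eta}{10n}\sum_{t\in E_i}q(t)$ is nonnegative on the
polynomials of degree at most $n$ that are nonnegative on $I$. Every such functional is represented by
a positive measure on $I$ \cite[Ch.~II]{KS}. Adding the atoms back, we get a probability measure
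$\rho_i$ that has the first $n$ moments of Lebesgue measure and has mass at least $\sqrt\eta/(10n)$ at
each point of $E_i$. The measures
\[
\nu_i:=\mu_i+\frac{\rho_i-\Leb}{2b}\ \ge\ \frac{\mu_i}2+\frac{\rho_i}{2b}
\]
have the required properties.

\subsection{Proof of Proposition \ref{prop_decay}}

Put $s:=(k+1)2^k\sigma$, so that $r_k(f,x)>(k-1)s$. By Proposition \ref{prop_subspace} and compactness,
there is $\kappa>0$ with the following property. At each $x\in I^d$ there are blocks $B_1,\dots,B_k$
and subspaces $V_j\subset\R^{B_j}$ of dimension $s+1$, for $j<k$, such that the form \eqref{def_T}
satisfies
\begin{equation}\label{eq_nonsing}
|T(h_1,\dots,h_{k-1},\cdot)|\ge\kappa\,|h_1|\cdots|h_{k-1}|,\qquad h_j\in V_j .
\end{equation}
The constants below are uniform in $x$.

\medskip\noindent\emph{Step 1: Gaussian averages.}
Let $\Gamma_j$ be independent standard Gaussian vectors in $\R^{B_j}$, and let $t\ge1$. Averaging
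$e^{\ii tT(\Gamma_1,\dots,\Gamma_k)}$ over $\Gamma_j$ alone gives $e^{-t^2|\xi|^2/2}$, where $\xi$ is
the linear form obtained by fixing the other arguments. Replacing $\Gamma_j$ by its projection
$\Gamma_j'$ onto $V_j$ can only increase this. We make the replacement for each $j<k$, average over
$\Gamma_k$, and use \eqref{eq_nonsing} and $e^{-u^2/2}\lesssim u^{-s}$. This gives
\begin{equation}\label{eq_gauss}
\E\,e^{\ii tT(\Gamma_1,\dots,\Gamma_k)}\lesssim t^{-s}\prod_{j<k}\E|\Gamma_j'|^{-s}\lesssim t^{-s}.
\end{equation}

\medskip\noindent\emph{Step 2: measures spread at scale $1/t$.}
Let $\tilde\nu$ be a product of positive measures on $I$, each giving mass $\lesssim1/t$ to intervals
of length $1/t$. Let $P$ be a real polynomial of degree at most $k$ whose form \eqref{def_T} is
$\pm tT$. We claim that
\begin{equation}\label{eq_weyl}
\Bigl|\int e^{\ii P}\,d\tilde\nu\Bigr|\lesssim t^{-s/2^k}.
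\end{equation}
Fix the variables outside the blocks, and apply the Cauchy--Schwarz inequality once for each block.
We obtain
\[
\Bigl|\int e^{\ii P}\,d\tilde\nu\Bigr|^{2^k}\lesssim
\int e^{\ii tT(h_1,\dots,h_k)}\,d\eta_1\cdots d\eta_k,
\]
where $\eta_j$ is the convolution of $\bigotimes_{i\in B_j}\tilde\nu_i$ with its reflection. The measure
$\eta_j$ is carried by $[-1,1]^{B_j}$, has a nonnegative Fourier transform, and gives mass
$\lesssim t^{-|B_j|}$ to cubes of side $1/t$.

We replace the measures $\eta_j$, one at a time, by the densities
$\tau_j(h):=\prod_{i\in B_j}(3-|h_i|)_+$. These also have nonnegative Fourier transforms. At the $j$th
stage, let $G(h_j)$ be the integral of $e^{\ii tT}$ over the other blocks. The function $G$ is bounded.
It is nonnegative, as one sees by integrating first over any one of the other blocks. Its spectrum
lies in a ball of radius $O(t)$, because the other blocks range over bounded sets. Hence $G=G*\chi_t$,
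where $\chi_t:=t^{|B_j|}\chi(t\,\cdot)$ for a fixed even Schwartz function $\chi$. The function
$|\chi_t|*\eta_j$ is $O(1)$ everywhere, and its integral outside $[-2,2]^{B_j}$ is $O(t^{-s})$.
Therefore
\[
\int G\,d\eta_j\le\int G\cdot(|\chi_t|*\eta_j)\lesssim\int G\,\tau_j+t^{-s}.
\]
After $k$ stages every block carries $\tau_j$. Each $\tau_j$ is at most a constant times the Gaussian
density. By the same nonnegativity we may replace the $\tau_j$, one at a time, by Gaussian densities.
Then \eqref{eq_gauss} gives \eqref{eq_weyl}.

\medskip\noindent\emph{Step 3: localization.}
Put
\[
r:=\min\bigl(|\lambda|^{-\frac1{k+1}},(n/|\lambda|)^{\frac1{k-1}}\bigr),\qquad
t:=|\lambda|r^k=\min\bigl(|\lambda|^{\frac1{k+1}},(n^k/|\lambda|)^{\frac1{k-1}}\bigr).
\]
Then $r\le1\le t\le nr$ and $|\lambda|r^{k+1}\le1$. Extend $f$ smoothly to $\R^d$, and cover $I^d$ by
$O(r^{-d})$ disjoint boxes $x+r[0,1)^d$ with $x\in I^d$. In one such box write
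\[
(\lambda f+Q)(x+ru)=P(u)+R(u),
\]
where $P$ is the Taylor polynomial of degree $k$ at $u=0$. The form of $P$ is $\pm tT$. Every derivative
of $R$ is $O(|\lambda|r^{k+1})=O(1)$ on $[-1,2]^d$. A smooth cutoff and Fourier inversion give
$e^{\ii R(u)}=\int a(z)e^{\ii z\cdot u}dz$ on $I^d$, with $\int|a|\lesssim1$. Since $k\ge2$, adding
$z\cdot u$ to $P$ does not change its form.

Restrict each $\nu_i$ to the side of the box, express it in the variable $u_i$, and divide by $r$.
Because $r/t\ge1/n$, the resulting measure gives mass at most $2K/t$ to intervals of length $1/t$. By
\eqref{eq_weyl}, the box contributes $O(r^dt^{-s/2^k})$. The sum over all boxes is
\[
O\bigl(t^{-(k+1)\sigma}\bigr)=O\bigl((|\lambda|^{-1}+|\lambda|/n^k)^\sigma\bigr).
\]

\subsection{Proof of Proposition \ref{prop_peak}}

Let $\sigma:=16k$. By Proposition \ref{prop_split} there are disjoint sets of variables $G_1,G_2,G_3$
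such that each polynomial $f_j$, obtained from $f$ by setting the variables outside $G_j$ to zero, has
$r_k(f_j)\ge k^22^k\sigma$.

Let $X$ have law $\nu$. For each $\lambda$ define the martingale
\[
F_j:=\E\bigl[e^{\ii\lambda f(X)}\bigm|X_{G_1},\dots,X_{G_j}\bigr],\qquad m_j:=\|F_j\|_2,\qquad j=0,1,2,3.
\]
Then $|\varphi_\nu(\lambda)|=m_0\le m_1\le m_2\le m_3\le1$. Fix $\beta\in(0,1]$. If
$|\varphi_\nu(\lambda)|\ge\beta$, there is $j\in\{1,2,3\}$ with $m_j/m_{j-1}\le\beta^{-1/3}$. We call
the least such $j$ the type of $\lambda$, and we put
\[
u_\lambda:=m_{j-1}^{-2}\,\E\bigl[e^{\ii\lambda f(X)}\overline{F_{j-1}}\bigm|X_{G_j}\bigr]
=m_{j-1}^{-2}\,\E\bigl[F_j\overline{F_{j-1}}\bigm|X_{G_j}\bigr].
\]
Since $F_{j-1}$ is independent of $X_{G_j}$, the martingale property and the conditional
Cauchy--Schwarz inequality give
\begin{equation}\label{eq_u}
\E\,u_\lambda=1,\qquad\|u_\lambda\|_2\le m_j/m_{j-1}\le\beta^{-1/3}.
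\end{equation}

Write $x$ for the variables in $G_j$ and $y$ for the others. By its first expression, $u_\lambda(x)$ is
the integral of $e^{\ii\lambda f(x,y)}$ against a complex measure in $y$ of total variation at most
$1/m_{j-1}\le1/\beta$. For fixed $y$ and $y'$, the polynomial $\lambda f(x,y)-\lambda'f(x,y')$ differs
from $(\lambda-\lambda')f_j(x)$ by a polynomial in $x$ of degree less than $k$. If $\lambda$ and
$\lambda'$ have the same type and $1\le|\lambda-\lambda'|\le n^k$, the Decay Inequality therefore gives
\[
\bigl|\E[u_\lambda\overline{u_{\lambda'}}]\bigr|\lesssim
\beta^{-2}\Bigl(\frac1{|\lambda-\lambda'|}+\frac{|\lambda-\lambda'|}{n^k}\Bigr)^\sigma .
\]
Let $H:=C\beta^{-2/\sigma}$ with $C\ge1$ large. The left side is then at most $1/2$ whenever
$H\le|\lambda-\lambda'|\le n^k/H$.

Suppose that $\lambda_1,\dots,\lambda_M$ have the same type, are $H$-separated, and lie in an interval
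of length $n^k/H$. By \eqref{eq_u},
\[
M^2=\Bigl|\E\sum_au_{\lambda_a}\Bigr|^2\le\Bigl\|\sum_au_{\lambda_a}\Bigr\|_2^2
\le M\beta^{-2/3}+\frac{M^2}2,
\]
so $M\le2\beta^{-2/3}$. Taking a maximal such family of each type, we see that
$\{|\varphi_\nu|\ge\beta\}$ has measure at most $12H\beta^{-2/3}$ in that interval. At most $2H$ such
intervals cover $J$. Since $\sigma\ge32$,
\[
\Leb\{\lambda\in J:|\varphi_\nu(\lambda)|\ge\beta\}\lesssim\beta^{-2/3-4/\sigma}\le\beta^{-19/24}.
\]
Integrating against $\frac78\beta^{-1/8}d\beta$ over $(0,1]$ proves the assertion.

\subsection{Proof of Lemma \ref{lem_smoothing}}

A measure $\mu\in\Pb$ is $(n',b)$-spread for every $n'$. Letting $n'\to\infty$ in the Decay Inequality
gives $|\varphi_\mu(\lambda)|\lesssim|\lambda|^{-\sigma}$ for $|\lambda|\ge1$, and the density bound
follows by Fourier inversion. Esseen's inequality \cite[Ch.~XVI.3]{Feller} then gives
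\[
\sup_a\bigl|\nu[f\ge a]-\mu[f\ge a]\bigr|\lesssim
\frac1\Theta+\int_0^\Theta|\varphi_\nu-\varphi_\mu|\,\frac{d\lambda}\lambda .
\]
Measures in $\A_n(\mu)$ are products, so they agree with $\mu$ on polynomials of degree at most $n$ in
each variable. For $0<\lambda\le\sqrt n$, the function $(e^{\ii\lambda f}-1)/\lambda$ has $C^{2k+2}$
norm $O(n^{k+1})$. By Jackson's theorem \cite{Timan} it is uniformly within $O(n^{-k-1})$ of such a
polynomial. The range $\lambda\le\sqrt n$ therefore contributes $O(n^{-k})$. Finally,
$\int_{\sqrt n}^\infty|\varphi_\mu|\,d\lambda/\lambda\lesssim n^{-\sigma/2}\le n^{-k}$.

\subsection{Proof of Lemma \ref{lem_model}}

After multiplying $f$ by a positive integer, we may assume that $g(z):=f(v_1z_1,\dots,v_dz_d)$ has
coefficients in the ring of integers $\mathcal O$ of a number field contained in $\R$, of degree $m$
say. Consider the model sets
\[
\Lambda_R:=\{\alpha\in\mathcal O:|\varsigma(\alpha)|\le R
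\text{ for every embedding $\varsigma$ into $\C$ other than the identity}\}.
\]
A nonzero element of $\mathcal O$ has norm at least $1$ in absolute value, so $\Lambda_R$ is
$(2R)^{1-m}$-separated. The Minkowski embedding maps $\mathcal O$ onto a lattice in $\R\times\R^{m-1}$,
where the first coordinate is the identity embedding. Fix $R$ larger than the covering radius of this
lattice. Every real number is then within $R$ of $\Lambda_R$.

Choose $\omega\in\Lambda_R$ with $|\omega-\e n|\le R$, and let $E_i:=J_i\cap(v_i/\omega)\Lambda_R$. If
$\e>0$ is small and $n$ is large, these sets are $2/n$-separated and have $\gtrsim n$ points each. For
$x_i=v_i\alpha_i/\omega\in E_i$, the number $\omega^kf(x)=\omega^kg(\alpha/\omega)$ is a fixed
polynomial over $\mathcal O$ in $\omega,\alpha_1,\dots,\alpha_d$. It therefore lies in $\Lambda_{R'}$
for a fixed $R'$, and its absolute value is $O(n^k)$. Hence $f$ takes $O(n^k)$ values at the
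$\gtrsim n^d$ points of $\prod_iE_i$, and one value is taken $\gtrsim n^{d-k}$ times.

\subsection{Proof of Theorem \ref{thm_inverse}}

By hypothesis, the laws of the variables $Y_i=nX_i$ are resonant. We will repeatedly use the fact that
a real number which maps a nonzero finite dimensional $\Q$-subspace of $\R$ into itself is algebraic.

\medskip\noindent\emph{Step 1: passing to structured supports.}
We show that, after conditioning, we may assume that $\nu_i$ is carried by a set $E_i$ with
$\N(E_i-E_i)\lesssim n$, for every $i$ that belongs to some $S\in\mathcal S$. We treat these indices one
at a time. The treatment of $i$ changes only $\nu_i$ and $a_i$.

Let $F(y_i)$ be the integral of $e^{\ii P}\prod_{l\ne i}a_l$ over the other variables. Then $|F|\le1$
and $\int|F|\,d\nu_i\ge\beta'$ for a constant $\beta'>0$. The set $\Omega:=\{|F|\ge\beta'/2\}$ thus has
mass at least $\beta'/2$. If we condition $\nu_i$ on \emph{any} subset of $\Omega$ of mass $\gtrsim1$
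and take $a_i=\overline F/|F|$ there, the measures remain resonant.

First condition on $\Omega$ itself. Choose $S\in\mathcal S$ containing $i$, and $j\in S\setminus\{i\}$.
Apply Lemma \ref{lem_diff} with a fixed $R$, and then the first part of Lemma \ref{lem_spec}. With
$Z:=\lfloor nY_i\rfloor$ and an independent copy $Z'$, we get a set $\Delta$ of $\lesssim n$ integers
such that $\PP[Z-Z'\in\Delta]\ge c$. Let
\[
A_0:=\{z:\PP[Z=z]>c/(4|\Delta|)\},
\]
so that $|A_0|\lesssim n$. Conditioning on $Z'$ shows that $\PP[Z-Z'\in\Delta,\ Z\notin A_0]\le c/4$,
and the same holds with $Z'\notin A_0$. Every atom of $Z$ has mass $\lesssim1/n$. Hence
$\gtrsim n^2$ pairs in $A_0^2$ have their difference in $\Delta$. It follows that $|A_0|\asymp n$ and,
by Cauchy--Schwarz, that $z_1-z_2=z_3-z_4$ has $\gtrsim n^3$ solutions in $A_0$. Proposition
\ref{prop_add}(a) gives $A_1\subset A_0$ with $|A_1|\gtrsim n$ and $|A_1-A_1|\lesssim n$. The set
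$E_i:=\{y\in\Omega:\lfloor ny\rfloor\in A_1\}$ has mass $\gtrsim1$, and we condition on it.

\medskip\noindent\emph{Step 2: relations between the invariants.}
Each $E_i$ is full, because it carries $\nu_i$. Hence $E_i\sim E_i$, and we put $V_i:=V(E_i)$.

Apply Lemma \ref{lem_diff} to the measures obtained in Step 1, and keep its constant $c$. Fix $S$, $i$,
$j$ and $R$. Let $h$ be good for each large $n$, and put $\theta:=\theta(h)$, so that
$|\theta|\asymp1$. Define $\Sigma_j$ as in Lemma \ref{lem_spec}, with $C\ge\sup_n|\theta|$. There is
$y'\in E_i$ with $\PP[\theta(Y_i-y')\in\Sigma_j]\ge c$. The set $X:=\theta(E_i-y')\cap\Sigma_j$ is
therefore full. We have $X\sim\theta E_i$ by Step 1, and $X\sim\Sigma_j$ by Lemma \ref{lem_spec}. Thus
$\theta E_i\sim\Sigma_j$.

The sets $\Sigma_j$ increase with $C$, so by Lemma \ref{lem_spec} those that are full are all
equivalent. Hence $W_j:=V(\Sigma_j)$ depends only on $j$. Write $\bar t:=\lim t$ and
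$\bar h_l:=\lim h_l$. Lemma \ref{lem_meyer} gives
\begin{equation}\label{eq_VW}
\bar t\,c_S\Bigl(\prod_{l\in L}\bar h_l\Bigr)V_i=W_j\qquad\text{for every sequence of good tuples }h.
\end{equation}

\medskip\noindent\emph{Step 3: the case $k=2$.}
Here $\mathcal S$ is a graph, and \eqref{eq_VW} gives $c_{ij}V_i=c_{i'j}V_{i'}$ for any two neighbors
$i,i'$ of $j$. The alternating product of the coefficients along a closed walk of even length therefore
maps some $V_i$ onto itself, and so it is algebraic.

We must solve $v_iv_j|c_{ij}|=1$ for all edges, in the group of positive reals modulo positive algebraic
numbers. In each connected component, assign a value $v$ to a root. Every walk from the root then
forces a value at its endpoint. By the preceding paragraph, two walks with the same endpoint and the
same parity force the same value. This settles bipartite components. In any other component, choose $v$,
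by taking a square root, so that one closed walk of odd length at the root returns the value $v$.
Prefixing this walk shows that walks of opposite parities also agree.

\medskip\noindent\emph{Step 4: the case $k\ge3$.}
Fix $S$, $i$ and $j$. For each large integer $R$, let $h^R$ be the tuple given by Lemma \ref{lem_diff}.
For $l\in L$ consider the $\Q$-subspace
\[
U_l^R:=\Bigl\{u\in\R:\ u\,\bar t\,c_S\Bigl(\prod_{l'\in L\setminus\{l\}}\bar h^R_{l'}\Bigr)V_i\subset W_j\Bigr\}.
\]
If $u\in U_l^R$, then $u/\bar h_l^R$ maps $V_i$ into itself, by \eqref{eq_VW}. Hence
$U_l^R\subset\Qb\,\bar h_l^R$, where $\Qb$ denotes the algebraic numbers.

We claim that $V_l\subset U_l^R$ for all large $R$. Put $D:=D(E_l)$. Applying \eqref{eq_VW} to the
substituted tuples of Lemma \ref{lem_diff} shows that $U_l^R\cap D\cap[-R,R]$ has at least $cR$ points.
Translate this set by elements of $D\cap[-R,R]$ that are pairwise incongruent modulo $U_l^R$. The
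translates are disjoint subsets of $(D+D)\cap[-2R,2R]$, which has $O(R)$ points. So $D\cap[-R,R]$ meets
at most $M$ classes modulo $U_l^R$, where $M$ does not depend on $R$.

Suppose that the claim fails for infinitely many $R$. The $\Q$-span of $D$ is countable. We may
therefore pass to a subsequence of these $R$ along which, for each $u$ in that span, the truth of
``$u\in U_l^R$'' is eventually constant. The elements $u$ for which it is eventually true form a
subspace $U$, and $D$ meets at most $M$ classes modulo $U$. Hence $V_l\subset U$. Since $V_l$ has a
finite basis, $V_l\subset U_l^R$ far along the subsequence. This contradiction proves the claim.

Choose a positive $v_l\in V_l$ for every index $l$ that occurs in $\mathcal S$. For $l\in L$ and large
$R$, the claim gives $V_l\subset\Qb\,v_l$ and $\bar h_l^R\in\Qb\,v_l$. Since $k\ge3$, every element of
$S$ lies in $L$ for some choice of $i$ and $j$, so also $V_i\subset\Qb\,v_i$. Now \eqref{eq_VW} gives
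\[
\{0\}\ne v_jW_j\subset\Qb\cdot\bar t\,c_S\prod_{l\in S}v_l .
\]
The left side does not depend on $S$. The numbers $c_S\prod_{l\in S}v_l$ thus have algebraic ratios
whenever the sets $S$ intersect. On each connected component of the hypergraph $\mathcal S$ they are
therefore algebraic multiples of a single number $\kappa>0$. Dividing the $v_l$ of that component by
$\kappa^{1/k}$ makes them all algebraic.

\subsection{Proof of Lemma \ref{lem_diff}}

Partition $[0,n]$ into $O(n/R)$ intervals of length at most $R$. For $l\in L$, choose one of these
intervals $J$ with probability $\nu_l(J)$, and draw $Y_l,Y_l'$ independently from $\nu_l$ conditioned on
$J$. For $l\in\{i,j\}$, draw $Y_l,Y_l'$ independently from $\nu_l$. Different indices are independent.
Put $H_l:=Y_l-Y_l'$. For $l\in L$ we have $|H_l|\le R$, and the probability that $H_l$ lies in a given
unit interval is
\begin{equation}\label{eq_H}
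\lesssim\sum_J\nu_l(J)\,\frac{1/n}{\nu_l(J)}\lesssim\frac1R .
\end{equation}

In the resonant integral, condition on the chosen intervals and on the variables outside $S$. Apply the
Cauchy--Schwarz inequality once for each variable in $S$. This removes the weights $a_l$ and every term
of $P$ except $tc_S\prod_{l\in S}Y_l$. Averaging with Jensen's inequality, we get
\[
1\lesssim\E\exp\Bigl(\ii tc_S\prod_{l\in S}H_l\Bigr)=\E\bigl|\hat\nu_j(\theta(H)H_i)\bigr|^2,
\qquad H:=(H_l)_{l\in L},
\]
with a constant independent of $R$. The last integrand lies in $[0,1]$. By \eqref{eq_H}, the event that
$|H_l|<1$ for some $l\in L$ has probability $O(1/R)$. So if $c$ is small and $R$ is large, $H$ is good
with probability at least a constant $c_0>0$.

Say that a tuple is poor in direction $l$ if resampling its $l$th coordinate gives a good tuple with
probability less than $c_0/k$. The probability that $H$ is both good and poor in direction $l$ is at
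most $c_0/k$. Since $|L|<k$, some good tuple is poor in no direction. By \eqref{eq_H}, its admissible
substitutes in each direction meet $\gtrsim R$ of the intervals $[z,z+1)$. They therefore contain a
$1$-separated set of size $\gtrsim R$. Decreasing $c$ completes the proof.

\subsection{Proof of Lemma \ref{lem_spec}}

Let $g$ be the density of the convolution of $\nu_j$ with the uniform law on $[0,1/((C+1)n)]$. Then
$g\lesssim1$ and $\int g=1$, so $\|g\|_2\lesssim1$. The function $\hat\nu_j$ is $n$-Lipschitz. Hence
$|\hat g|\ge c/4$ on the $c/(2n)$-neighborhood $\Sigma^+$ of $\Sigma_j$. Plancherel's theorem gives
$\Leb(\Sigma^+)\lesssim1$, and so $\N(\Sigma_j)\lesssim n$.

For the second assertion, let $g_s(y):=g(y)g(y+s)$. Then $g_s=0$ unless $s\in E-E+[-1/n,1/n]$, which is
a set of measure $O(1)$. We have
\[
\hat g(\xi)\,\overline{\hat g(\xi')}=\int e^{-\ii\xi's}\,\widehat{g_s}(\xi-\xi')\,ds .
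\]
By Cauchy--Schwarz, $\int|\widehat{g_s}(\zeta)|^2ds\gtrsim1$ for every $\zeta\in\Sigma^+-\Sigma^+$. On
the other hand, $\iint|\widehat{g_s}(\zeta)|^2\,ds\,d\zeta=2\pi\|g\|_2^4\lesssim1$. Thus
$\Leb(\Sigma^+-\Sigma^+)\lesssim1$, and $\N(\Sigma_j-\Sigma_j)\lesssim n$.

\subsection{Proof of Lemma \ref{lem_meyer}}

We apply Proposition \ref{prop_add} to the sets of integers $\lfloor nX\rfloor$. This rounding changes
the cell count of any fixed sum or difference set by at most a constant factor. Symmetry is clear.
Transitivity follows from part (b), since full sets have $\N\gtrsim n$.

Let $X\sim X'$, and put $Z:=X-X+X'-X'$. Part (c) gives $\N(X+Z)\lesssim n$. The set $X$ contains
$\gtrsim n$ points at mutual distance at least $5$. For every interval $J$ of length $3$ we thus have
$n\,\N(Z\cap J)\lesssim\N(X+Z)$, that is, $\N(Z\cap J)\lesssim1$. Passing to the limit, we conclude that
\begin{equation}\label{eq_flc}
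D(X)+D(X')\ \text{ has a bounded number of points in each unit interval.}
\end{equation}

Next, every real number is within a bounded distance of $D(X)$. Indeed, $X+[0,1]$ has measure
$\gtrsim n$ and lies in an interval of length $O(n)$. So there is $M$ such that, for any reals
$s_1,\dots,s_M$ and all large $n$, two of the translates $X+[0,1]+s_a$ intersect. In the limit,
$s_a-s_{a'}\in D(X)+[-1,1]$ for some $a\ne a'$. Take a maximal family $\{s_a\}$ with no such pair. It has
fewer than $M$ members, and the sets $s_a+D(X)+[-1,1]$ cover $\R$.

The set $D(X)$ is symmetric and contains $0$. By \eqref{eq_flc} with $X'=X$, it is discrete and the
bounded gaps between its consecutive points take finitely many values. Its $\Q$-span is therefore finite
dimensional. The subspaces modulo which $D(X)$ is finite include this span, and they are closed under
finite intersections. One of least dimension is thus contained in all the others. This is $V(X)$, and it
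is nonzero because $D(X)$ is infinite.

If $X\sim X'$, every point of $D(X')$ is within a bounded distance of a point of $D(X)$. By
\eqref{eq_flc} the differences take finitely many values. So $D(X')$ is finite modulo $V(X)$, which gives
$V(X')\subset V(X)$. Equality follows by symmetry. The last assertion follows from
$D(\theta X)=(\lim\theta)D(X)$.

\section{Appendix}

\subsection{Properties of the Rank}

We use the following fact: if two complex cones have codimensions $a$ and $a'$, then their intersection
has codimension at most $a+a'$, since all their components contain the origin.

\begin{prop}\label{prop_subspace}
If $T$ is real and $\rk T>(k-1)s$, then there are subspaces $V_j\subset\R^{B_j}$ of dimension $s+1$ and a
number $\kappa>0$ such that \eqref{eq_nonsing} holds for $T$ and for all forms sufficiently close to $T$.
\end{prop}

\begin{proof}
Since $Z(T)\supset\{h_j=0\}$, we have $|B_j|\ge s+1$ for $j<k$. The cone $Z(T)$ defines a subvariety of
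codimension greater than $(k-1)s$ in $\prod_{j<k}\PP(\C^{B_j})$. A product of projective $s$-planes has
dimension $(k-1)s$. By Kleiman's theorem \cite{Kleiman}, its translates by a Zariski dense open subset of
$\prod_jGL(\C^{B_j})$ miss that subvariety. Real matrices are Zariski dense, so the planes may be taken
real. Then $T(h_1,\dots,h_{k-1},\cdot)\ne0$ for unit vectors $h_j\in V_j$, and compactness finishes the
proof.
\end{proof}

The next argument is the moving knife procedure of fair division \cite{DS}.

\begin{prop}\label{prop_split}
If $\rk T\ge3^kr$ for a positive integer $r$, then every block can be partitioned as
$B_j=B_j^1\cup B_j^2\cup B_j^3$ so that, for $a=1,2,3$, the restriction of $T$ to $B_1^a,\dots,B_k^a$ has
rank at least $r$.
\end{prop}

\begin{proof}
Start with three copies of $T$, and divide the blocks one at a time. Suppose that the three current forms
have rank at least $3m$, with $m$ an integer, and that they still share the block $B_j$. For
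$S\subset B_j$, let $\rho_a(S)$ be the rank of the $a$th form when its $j$th argument is restricted to
$\R^S$. This equals the rank obtained by projecting that argument onto $\R^S$. Since
$Z(T'+T'')\supset Z(T')\cap Z(T'')$, the function $\rho_a$ is subadditive on disjoint sets. Also
$\rho_a(\{i\})\le1$, because the corresponding cone contains the zero set of one homogeneous equation.

Enlarge $S$ one element at a time until some $\rho_a(S)$ reaches $m$, and give $S$ to that form. At this
moment all three values are at most $m$. The other two forms therefore have rank at least $2m$ on
$B_j\setminus S$. Repeat once, and give what remains to the last form. All three forms now have rank at
least $m$.
\end{proof}

\begin{prop}\label{prop_generic}
For all $f$ in an open dense subset of $C^\infty(I^d)$, we have $r_k(f,x)\ge\lfloor d/(4k^2)\rfloor$ at
every $x\in I^d$.
\end{prop}

\begin{proof}
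Let $m:=\lfloor d/(4k^2)\rfloor$, which we may assume is positive. Choose blocks with $|B_1|=|B_k|=4km$
and with all others of size $m$. Cut $B_1$ into $4k$ sets of size $m$. This cuts a form $T$ into $4k$
pieces with disjoint sets of coefficients. Call a piece degenerate if it annihilates some tuple
$(h_1,\dots,h_{k-1})$ of nonzero complex vectors.

Suppose that one piece is not degenerate. Then $Z(T)$ meets the corresponding subspace $(\C^m)^{k-1}$ in
the set $\bigcup_j\{h_j=0\}$, which has codimension $m$ there. Hence $\rk T\ge m$.

A fixed tuple imposes $4km$ independent linear conditions on a piece, and the tuples form a projective
variety of dimension at most $km$. The degenerate pieces thus form an algebraic set of codimension at
least $3km$. The real forms all of whose pieces are degenerate form a closed algebraic set $\mathcal X$
of codimension at least $12k^2m>d$.

Let $T_x$ be the form \eqref{def_T}. The condition that $T_x\notin\mathcal X$ for all $x\in I^d$ is open
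in $f$. By the dimension count, the set $\{T'-T_x:T'\in\mathcal X,\ x\in I^d\}$ has measure zero. So the
condition holds after adding to $f$ almost any polynomial that is multilinear in these blocks.
\end{proof}

\subsection{Results from Additive Combinatorics}

We have used the following standard results; see \cite[Ch.~2]{TV}.

\begin{prop}\label{prop_add}
Let $A,A',A''$ be finite nonempty sets of integers, and let $K\ge2$.
\begin{enumerate}
\item[(a)] (Balog--Szemer\'edi--Gowers) If $z_1-z_2=z_3-z_4$ has at least $|A|^3/K$ solutions in $A$,
then some $A_1\subset A$ satisfies $|A_1|\ge K^{-O(1)}|A|$ and $|A_1-A_1|\le K^{O(1)}|A|$.
\item[(b)] (Ruzsa) $|A'|\,|A-A''|\le|A-A'|\,|A'-A''|$.
\item[(c)] (Pl\"unnecke--Ruzsa) If $|A-A'|\le K\min(|A|,|A'|)$, then every sum of $m$ sets chosen from
$\pm A,\pm A'$ has at most $K^{O(m)}|A|$ elements.
\end{enumerate}
\end{prop}

\addcontentsline{toc}{section}{References}
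\begin{thebibliography}{99}

\bibitem{BG1} V.~Bentkus and F.~G\"otze. On the lattice point problem for ellipsoids.
\emph{Acta Arith.}, 80:101--125, 1997.

\bibitem{BG2} V.~Bentkus and F.~G\"otze. Lattice point problems and distribution of values of quadratic
forms. \emph{Ann. of Math.}, 150:977--1027, 1999.

\bibitem{BG3} V.~Bentkus and F.~G\"otze. Lattice points in multidimensional bodies.
\emph{Forum Math.}, 13:149--225, 2001.

\bibitem{Birch} B.~J. Birch. Forms in many variables. \emph{Proc. Roy. Soc. London Ser. A},
265:245--263, 1962.

\bibitem{DS} L.~E. Dubins and E.~H. Spanier. How to cut a cake fairly. \emph{Amer. Math. Monthly},
68:1--17, 1961.

\bibitem{Feller} W.~Feller. \emph{An Introduction to Probability Theory and Its Applications, Vol.~II}.
Wiley, second edition, 1971.

\bibitem{GM} I.~Glazer and D.~Mikulincer. Anti-concentration of polynomials: dimension-free covariance
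bounds and decay of Fourier coefficients. arXiv:2108.04268, 2021.

\bibitem{GU} P.~T. Gressman and E.~Urheim. Multilinear oscillatory integral operators and geometric
stability. arXiv:1912.08737, 2019.

\bibitem{KS} S.~Karlin and W.~J. Studden. \emph{Tchebycheff Systems: With Applications in Analysis and
Statistics}. Interscience, 1966.

\bibitem{Kleiman} S.~L. Kleiman. The transversality of a general translate. \emph{Compositio Math.},
28:287--297, 1974.

\bibitem{KL} S.~Konyagin and I.~\L aba. Distance sets of well-distributed planar sets for polygonal
norms. \emph{Israel J. Math.}, 152:157--179, 2006.

\bibitem{KMZ} S.~Kopparty, G.~Moshkovitz, and J.~Zuiddam. Geometric rank of tensors and subrank of
matrix multiplication. \emph{Discrete Analysis}, 2023.

\bibitem{Kosov} E.~Kosov. Oscillatory integrals with polynomial phase and regularity of distributions.
arXiv:2511.02679, 2025.

\bibitem{KN} M.~G. Kre\u{\i}n and A.~A. Nudel'man. \emph{The Markov Moment Problem and Extremal
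Problems}. American Mathematical Society, 1977.

\bibitem{Lovett} S.~Lovett. The analytic rank of tensors and its applications.
\emph{Discrete Analysis}, 2019.

\bibitem{Meyer} Y.~Meyer. \emph{Algebraic Numbers and Harmonic Analysis}. North-Holland, 1972.

\bibitem{Mont} H.~L. Montgomery. \emph{Topics in Multiplicative Number Theory}. Lecture Notes in
Mathematics 227. Springer, 1971.

\bibitem{OS} H.~Owhadi and C.~Scovel. Brittleness of Bayesian inference and new Selberg formulas.
\emph{Commun. Math. Sci.}, 14:83--145, 2016.

\bibitem{OSS} H.~Owhadi, C.~Scovel, and T.~J. Sullivan. Brittleness of Bayesian inference under finite
information in a continuous world. \emph{Electron. J. Stat.}, 9:1--79, 2015. arXiv:1304.6772.

\bibitem{OUQ} H.~Owhadi, C.~Scovel, T.~J. Sullivan, M.~McKerns, and M.~Ortiz. Optimal Uncertainty
Quantification. \emph{SIAM Review}, 55:271--345, 2013.

\bibitem{Schmidt} W.~M. Schmidt. The density of integer points on homogeneous varieties.
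\emph{Acta Math.}, 154:243--296, 1985.

\bibitem{SGKI1} J.~Stenger, F.~Gamboa, M.~Keller, and B.~Iooss. Optimal Uncertainty Quantification on
moment class using canonical moments. arXiv:1811.12788, 2018.

\bibitem{SGKI2} J.~Stenger, F.~Gamboa, M.~Keller, and B.~Iooss. Optimal Uncertainty Quantification of a
risk measurement from a thermal-hydraulic code using canonical moments. arXiv:1901.07903, 2019.

\bibitem{SL} X.~Sun and B.~Liu. A learning-based optimal uncertainty quantification method and its
application to ballistic impact problems. arXiv:2212.14709.

\bibitem{TV} T.~Tao and V.~Vu. \emph{Additive Combinatorics}. Cambridge University Press, 2006.

\bibitem{Timan} A.~F. Timan. \emph{Theory of Approximation of Functions of a Real Variable}.
Pergamon, 1963.

\end{thebibliography}
\end{document}
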